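# All order mass ratios and duality in non simply laced affine Toda theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mass ratio of the $g_2^{(1)}$ and $d_4^{(3)}$ affine Toda theories is derived from the action to every order of perturbation theory. It equals $2\cos(\pi/H)$, where $H(\beta)$ is the conjectured floating Coxeter number. The same is proved for one mass ratio in each of the other non self-dual theories. The series converge, and $\beta\to4\pi/\beta$ exchanges their sums within each dual pair. No assumption on the S-matrix is made.

*Keywords:* affine Toda theories, floating Coxeter number, duality, line operators.

## I. Introduction

An affine Toda theory couples $r$ real scalar fields to the simple roots $\alpha_0,\dots,\alpha_r$ of an affine algebra [1] through the action

$$
S=\int d^2x\,\Big[\tfrac12\,\partial_\mu\phi\cdot\partial_\mu\phi+\mathcal V(\phi)\Big],\qquad
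\mathcal V=\sum_{i=0}^r\kappa_i\,e^{\beta\alpha_i\cdot\phi},\qquad \kappa_i=\frac{m^2n_i}{\beta^2}.
$$

Here $\sum n_i\alpha_i=0$, $n_0=1$, and $h=\sum n_i$ is the Coxeter number. The map $\alpha\to2\alpha/\alpha^2$ groups the non self-dual algebras into the pairs $(g_2^{(1)},d_4^{(3)})$, $(f_4^{(1)},e_6^{(2)})$, $(b_n^{(1)},a_{2n-1}^{(2)})$ and $(c_n^{(1)},d_{n+1}^{(2)})$.

In these theories the mass ratios receive quantum corrections [2]. The bootstrap S-matrices [3,4] express them through a floating Coxeter number $H$, but do not determine how $H$ depends on $\beta$. A fractional linear function of $\beta^2$ was conjectured [3–5], in line with the duality of the conserved charges [6].

For the pair $(g_2^{(1)},d_4^{(3)})$ the conjecture was tested on the lattice by Watts and Weston [7] and by Beccaria [8]. The latter simulated both members and compared their one loop mass ratios with the prediction.

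The conjectured fusings and spectra have also been related to quantum affine algebras and deformed Coxeter elements [9,10]. Their consequences agree with reflection amplitudes and with low order vacuum expectation values [11]. More recently, Fabri and Polvara [12] verified all the S-matrices at one loop. To my knowledge, one loop is also the highest order at which the mass ratios have been obtained from the action.

In this paper I obtain them to all orders. The tool is the quantum holonomy of the Lax connection, a line operator which can be deformed freely. A long line has a tension. Bending the line emits a particle, and this ties the tension to a mass. Three lines can meet at a junction, where their tensions must balance. Together these two facts fix the mass ratio.

Several ingredients are borrowed. The line operators go back to [13], and their conservation in conformal perturbation theory is due to Runkel and collaborators [14]. The action of rotations on the spectral parameter appears in [15] and, with junctions, in [16]. The creation of particles by off-diagonal entries of a holonomy is an idea of the inverse scattering method [17]. What is new is the control of these operators in the massive vacuum and the resulting derivation of the masses.

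Section II states the theorem. Section III constructs the line operators and Section IV studies long lines. Section V derives the masses.

## II. The dual pairs

Long roots have $\alpha^2=2$ in the untwisted algebras, and short roots have $\alpha^2=2$ in the twisted ones, as in [8]. Put

$$
g=\frac{\beta^2}{4\pi},\qquad q=e^{i\pi g},\qquad s_i=1+\frac{g\alpha_i^2}{2},\qquad \hat h=\sum_in_is_i .
$$

Let $d_i=\alpha_i^2/2$ for a twisted algebra and $d_i=1$ otherwise.

All quantities below are formal power series in $\beta$. Limits and bounds refer to each coefficient separately.

The classical mass matrix is $\mathcal M^2=m^2\sum n_i\alpha_i\alpha_i^T$, with lowest eigenvalue $m_{\min}^2$. The propagator and the interaction are

$$
C=(-\Delta+\mathcal M^2)^{-1},\qquad U(\phi)=\mathcal V(\phi)-\mathcal V(0)-\tfrac12\phi\cdot\mathcal M^2\phi=O(\beta).
$$

Normal ordering with respect to $C$ makes every graph finite. Another ordering only rescales the $\kappa_i$. This is undone by shifting $\phi$ and rescaling $m$, so it does not affect mass ratios.

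Let $\Pi(x)$ be the self energy and $\Gamma(p^2)=p^2+\mathcal M^2+\hat\Pi(p^2)$. The two ends of a self energy graph either coincide or are joined by two paths with no common propagator. Hence

$$
\int d^2x\;e^{\rho|x|}\,|\Pi(x)|<\infty\qquad(\rho<2m_{\min}).\tag{2.1}
$$

A *pole mass* is a series $M$ with $0<M(0)<2m_{\min}$ and $\det\Gamma(-M^2)=0$. A non degenerate classical mass in this range extends to exactly one pole mass.

For each algebra, Table I selects an end node $a$ of the finite Dynkin diagram, with neighbour $b$. The corresponding fundamental weights satisfy $2\omega_a-\alpha_a=\omega_b$.

**Theorem.** *In each theory of Table I, the classical masses $m_a,m_b$ extend to pole masses whose ratio, to all orders in $\beta$, is*

$$
\frac{M_{\rm heavy}}{M_{\rm light}}=2\cos\frac{\pi}{H}.\tag{2.2}
$$

**Table I.** Algebraic data and floating Coxeter numbers. The modules $V_a$ are introduced in Section V.

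| algebra | $\hat h$ | $\alpha_a^2$ | $d_a,d_b$ | $V_a$ at $\beta=0$ | $H$ |
|---|---|---|---|---|---|
| $g_2^{(1)}$ | $6+4g$ | $2/3$ | 1, 1 | $7$ | $\frac{18+12g}{3+g}$ |
| $d_4^{(3)}$ | $4+6g$ | 2 | 1, 3 | $8$ | $\frac{12+18g}{1+3g}$ |
| $f_4^{(1)}$ | $12+9g$ | 1 | 1, 1 | $26$ | $\frac{24+18g}{2+g}$ |
| $e_6^{(2)}$ | $9+12g$ | 4 | 2, 2 | $78+1$ | $\frac{18+24g}{1+2g}$ |
| $b_n^{(1)}$, $n\ge3$ | $2n+(2n-1)g$ | 2 | 1, 1 | $2n+1$ | $\frac{2n+(2n-1)g}{1+g}$ |
| $a_{2n-1}^{(2)}$, $n\ge3$ | $2n-1+2ng$ | 2 | 1, 1 | $2n$ | $\frac{2n-1+2ng}{1+g}$ |
| $c_n^{(1)}$, $n\ge2$ | $2n+(n+1)g$ | 1 | 1, 1 | $2n$ | $\frac{4n+(2n+2)g}{2+g}$ |
| $d_{n+1}^{(2)}$, $n\ge3$ | $n+1+2ng$ | 4 | 2, 2 | $2n+2$ | $\frac{2n+2+4ng}{1+2g}$ |
| $d_3^{(2)}$ | $3+4g$ | 2 | 1, 2 | $4$ | $\frac{6+8g}{1+2g}$ |

In rank two, and in particular for $(g_2^{(1)},d_4^{(3)})$, these are all the particles. A degeneracy involving $m_a$ or $m_b$ occurs only in $b_3^{(1)}$ and $b_6^{(1)}$, where the theorem concerns one of the two roots of $\det\Gamma$.

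## III. Line operators

### A. Feynman rules

A *module* $V$ is a free $\mathbb C[[\beta]]$-module of finite rank with operators $Q$ and $E_i^\pm$. The vector operator $Q$ is diagonal, with eigenvalues (weights) in $\mathbb R^r$, and

$$
[Q,E_i^\pm]=\pm\alpha_iE_i^\pm,\qquad [E_i^+,E_j^-]=\delta_{ij}\,\kappa_i\sin(\pi g\,\alpha_i\cdot Q).\tag{3.1}
$$

Up to the normalization of $E_i^\pm$, these are relations of the quantum affine algebra with parameter $q$.

Write $z=x+iy$. A *path* is a polygonal line whose direction $\vartheta$ lies in $(-\pi/2,\pi/2)$. Its upward normal is $\nu$.

A *configuration* consists of an initial weight $\mu_0$ and ordered points $z_1,\dots,z_N$ on the path, with labels $(i_j,\varepsilon_j)$, $\varepsilon_j=\pm$. The weight $\mu(z)$ along the path starts at $\mu_0$, jumps by $\varepsilon_j\alpha_{i_j}$ at $z_j$, and ends at $\mu_N$. The point $z_j$ carries the charges $e_j=\alpha_{i_j}/2$ and $p_j=\varepsilon_je_j$. The endpoints $z_0,z_{N+1}$ carry $e=0$, with $p_0=\mu_0/2$ and $p_{N+1}=-\mu_N/2$.

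With $C_{jl}=C(z_j-z_l)$, define

$$
D(w)=\frac i2\int|dz|\;\partial_{\nu(z)}C(w-z)\,\mu(z),\qquad
f(w)=\beta\sum_jC(w-z_j)e_j+\beta D(w),
$$

$$
\frac{\mathcal E}{\beta^2}=\sum_{j<l}\big(e_j\cdot C_{jl}e_l+p_j\cdot C_{jl}p_l\big)+\sum_je_j\cdot D(z_j)+\frac18\iint \mathrm{Re}(dz\,d\bar z')\;\mu(z)\cdot\mathcal M^2C(z-z')\mu(z').
$$

The normal derivative acts on $z$. On the path, $D$ means the value of the integral itself, and its limits from above and below are $D\pm\frac i4\mu$. The boundary values of $f$ are therefore

$$
f_\pm=f\pm\frac{i\beta}4\,\mu .\tag{3.2}
$$

For $O=1$ or $O=\phi(w)$, let

$$
Z_O[f]=\Big\langle O(\phi+f)\,e^{-\int:U(\phi+f):}\Big\rangle_C ,
$$

where the average is Gaussian and vacuum graphs independent of $f$ are omitted. The line operator $W$ is defined by

$$
\langle O\,W\rangle=\sum_{N,\ \rm labels}\int\prod_{j=1}^N|dz_j|\,e^{i\varepsilon_js_{i_j}\vartheta(z_j)}\;e^{\mathcal E}Z_O[f]\;E_{i_N}^{\varepsilon_N}\cdots E_{i_1}^{\varepsilon_1}P_{\mu_0},\tag{3.3}
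$$

where $P_{\mu_0}$ projects on the weight $\mu_0$.

All these integrals converge absolutely. Indeed, $C$ is logarithmic at the origin and decays exponentially, and $\int|dz|\,|\partial_\nu C(w-z)|$ is bounded uniformly in $w$. At fixed order in $\beta$, the $N$-th term is bounded by $\mathrm{const}^N/N!$ times a polynomial in $N$.

### B. Path independence

**Lemma 1.** *The amplitude $\langle OW\rangle$ is unchanged when the path is deformed with fixed endpoints, without crossing the point at which $O$ is inserted.*

*Proof. Step 1: holomorphic form.* Let $G=-\frac1{2\pi}\log|z|$. Define $D_0,f_0,\mathcal E_0$ by replacing $C$ with $G$ and dropping the last term of $\mathcal E$. Put $k_j^\pm=e_j\pm p_j$. Integration along the path gives

$$
f_0(w)=-\frac\beta{4\pi}\sum_j\big[k_j^+\log(w-z_j)+k_j^-\log(\bar w-\bar z_j)\big],
$$

with the cut on the path. It also gives

$$
D_0(z_j)=-\frac i{2\pi}\Big[p_j\vartheta(z_j)+\sum_{l\ne j}p_l\arg\big(\pm(z_l-z_j)\big)\Big],
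$$

with signs chosen so that the arguments lie in $(-\pi/2,\pi/2)$. Consequently

$$
\mathcal E_0+i\sum_{j=1}^N\varepsilon_j(s_{i_j}-1)\vartheta(z_j)=-g\sum_{j<l}\big[k_j^+\!\cdot k_l^+\log(z_l-z_j)+k_j^-\!\cdot k_l^-\log(\bar z_l-\bar z_j)\big].\tag{3.4}
$$

The kernel $R=C-G=-\mathcal M^2C*G$ has only logarithmically singular second derivatives. For unit tangents $\mathbf t,\mathbf t'$ at $z,z'$ it satisfies

$$
(\partial_\nu\partial_{\nu'}+\partial_{\mathbf t}\partial_{\mathbf t'})R(z-z')=-(\mathbf t\cdot\mathbf t')\,\mathcal M^2C(z-z').
$$

Write $f=C*\mathsf j$ and $f_0=G*\mathsf j$, where $\mathsf j$ is the source on the path. Integrating the last identity by parts along the path shows that $\mathcal E-\mathcal E_0$ equals $\frac12\int\mathsf j\cdot R*\mathsf j$, up to terms containing $R(0)$. Thus

$$
f=f_0-\mathcal M^2C*f_0,\qquad \mathcal E-\mathcal E_0=-\tfrac12\int f_0\cdot\mathcal M^2f+\text{const},\tag{3.5}
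$$

where the constant depends only on the labels.

Write $z^+=z$ and $z^-=\bar z$. The scalar integrand of (3.3) is now $B\prod dz_j^{\varepsilon_j}$, where $B$ is the exponential of (3.4) times a functional of $f_0$. Since $k_j^{-\varepsilon_j}=0$, the function $B$ depends on $z_j$ only through $z_j^{\varepsilon_j}$, except for the motion of the cut.

*Step 2: motion of the cut.* Suppose the cut moves upward over a small area $A$ near $z$. There $f_0$ changes by $\delta f=f_--f_+$. By (3.5), $f$ changes by $\delta f$ on that area, and by $-A\,C(\cdot-z)\mathcal M^2\delta f$ everywhere. To first order in $A$ there are three contributions:

- The exponent in (3.5) changes by $-A\,\delta f\cdot\mathcal M^2(f_++\frac12\delta f)$.
- The local change of $f$ inserts $-A:U(\phi+f_-)-U(\phi+f_+):$ in $Z_O$.
- The remaining change inserts $-A\,\delta f\cdot\mathcal M^2\phi(z)$, by Gaussian integration by parts.

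Their sum is the insertion of $A:\mathcal V(\phi+f_+)-\mathcal V(\phi+f_-):$.

Let the path be $y(x,t)$, with $t$ the deformation parameter. By (3.2) and Wick's theorem, the cut contributes

$$
2i\int dx\;\dot y\sum_i\kappa_i\sin(\pi g\,\alpha_i\cdot\mu(z))\,B_{i,z}\tag{3.6}
$$

to the $t$ derivative of $B$. Here $B_{i,z}$ is the integrand with an extra charge $(e,p)=(\alpha_i,0)$ at $z$.

*Step 3: collisions.* Impose temporarily $x_{j+1}-x_j\ge\eta$. By Step 1, the rest of the $t$ derivative is the divergence

$$
\sum_j\partial_{x_j}\Big(B\,\dot z_j^{\varepsilon_j}\prod_{l\ne j}\partial_xz_l^{\varepsilon_l}\Big).
$$

The boundary where $z_j$ meets $z_{j+1}$ carries the factor

$$
\dot z_j^{\varepsilon_j}\,\partial_xz_{j+1}^{\varepsilon_{j+1}}-\partial_xz_j^{\varepsilon_j}\,\dot z_{j+1}^{\varepsilon_{j+1}} .
$$

For equal signs this is $O(\eta)$, except on a set of length $O(\eta)$ near the corners. Since $B$ grows only as a power of $\log\eta$, these terms vanish as $\eta\to0$. So do the terms at the endpoints, where $\dot z=O(\eta)$.

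For opposite signs the two points have no mutual term in $\mathcal E$, and $B$ has the same limit in both orders. The two orders combine into $-2i\dot y\,[E_i^+,E_{i'}^-]$. For $i\ne i'$ this vanishes. For $i=i'$ the merged charge is $(\alpha_i,0)$, and by (3.1) the term cancels (3.6) from the configuration with two fewer points. ∎

### C. Rotations and forks

Let $V_\theta$ be the module obtained by $E_i^\pm\to e^{\pm is_i\theta}E_i^\pm$. In (3.3), rotating the path by $\theta$ is the same as replacing $V$ by $V_\theta$.

Let $V(u)$ be obtained by $E_0^\pm\to u^{\pm1}E_0^\pm$. Conjugation by a suitable $e^{\xi\cdot Q}$ moves all the phases of $V_\theta$ to the node $0$, so

$$
V_\theta\simeq V(e^{i\hat h\theta}).\tag{3.7}
$$

Tensor products are defined by adding weights and by

$$
E_i^\pm\mapsto E_i^\pm\otimes q^{\alpha_i\cdot Q/2}+q^{-\alpha_i\cdot Q/2}\otimes E_i^\pm.\tag{3.8}
$$

A *fork* has a stem from $z_0$ to $c$, carrying $V\otimes V'$, and two arms from $c$ to endpoints with the same abscissa. The upper arm carries $V$ and the lower one $V'$. Its amplitude is given by the rules above, with no charge at $c$.

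**Lemma 2.** *The amplitude of a fork is independent of $c$, for $c$ inside the triangle of its three ends.*

*Proof.* Apply the rules to two paths which meet only at $z_0$, adding their charges at that point. Lemma 1 holds for either path in the presence of the other. Indeed, the cross terms again have the form (3.4), with continuous branches and constant phases, and Steps 2 and 3 are local.

Now bring the two paths together along the stem. The integrals converge by dominated convergence. A point of type $i$ on the upper path sees the upper boundary value of the field $D$ of the lower path, whose weight is $\mu'$. This gives the factor $e^{i\beta^2\alpha_i\cdot\mu'/8}=q^{\alpha_i\cdot\mu'/2}$. A point on the lower path likewise acquires $q^{-\alpha_i\cdot\mu/2}$. These are the factors in (3.8). Every fork therefore equals the same two-path amplitude. ∎

If the initial vector lies in a submodule of $V\otimes V'$, the stem carries just that submodule. I only use submodules whose inclusion stays injective at $\beta=0$.

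## IV. Details of the long line limit

Put $E^\pm=\sum_iE_i^\pm|_{\beta=0}$. These two matrices commute, because $\sum n_i\alpha_i=0$. At $\beta=0$ a segment of length $L$ has amplitude $e^{LX_\vartheta}$, where

$$
X_\vartheta=e^{i\vartheta}E^++e^{-i\vartheta}E^- .
$$

Call $\vartheta$ *regular* if $X_\vartheta$ has a simple eigenvalue whose real part exceeds that of all the others. The corresponding left and right eigenvectors are called *dominant*. A *sector* is an interval of regular directions. The dominant vectors are constant on a sector, since the $X_\vartheta$ commute.

A *wedge* is a path with two legs meeting at $c$. I allow a constant matrix $J$, commuting with $Q$, to be inserted at $c$.

**Lemma 3.** *Consider a segment, wedge or fork whose legs have regular directions $\vartheta_j$ and lengths $L_j$. Suppose that the dominant vectors have non zero contraction at $c$. Close the outer ends with fixed vectors having non zero overlap with the dominant ones. Then, as all $L_j\to\infty$,*

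$$
\log\langle W\rangle=\sum_j\lambda_j(\vartheta_j)L_j+K+o(1),\tag{4.1}
$$

*where the tension $\lambda_j$ depends only on the module and direction of leg $j$. For a wedge and $w$ off the path,*

$$
\frac{\langle\phi(w)W\rangle}{\langle W\rangle}-\langle\phi\rangle\to\Phi_J(w-c),\tag{4.2}
$$

*with $\Phi_J$ bounded. The limits are locally uniform and continuous in the directions.*

*Proof.* Expand (3.3) in $\beta$. Mark each point of the line at which a propagator ends, or at which a correction to $E_i^\pm e^{\pm is_i\vartheta}$ is used. A factor $\mu(z)$ is an insertion of $Q$ at a marked point. For a fork, write the inclusion of the stem as $e^{\beta T}$ times its classical value, and treat each $T$ as a marked insertion at $c$.

The unmarked points sum to factors $e^{lX_\vartheta}$ between the marked ones. After division by the classical amplitude, each term is a Feynman graph times a normalized moment of matrices inserted in the classical line.

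Expand these moments in cumulants. A term then factorizes into clusters connected by propagators or by cumulants. By the linked cluster theorem, the logarithm of the normalized amplitude is the sum of single clusters. Likewise, the left side of (4.2) is the sum of clusters containing $w$ and a marked point. Finitely many types of cluster occur at each order.

By regularity, $e^{lX_\vartheta}$ is proportional to the rank one dominant projector, up to a relative error exponentially small in $l$. Moments thus factorize across a gap of length $l$ with such an error. Cumulants therefore decay exponentially with the diameter of their set of points. For the same reason, far from $c$ and from the ends they approach those of an infinite straight line exponentially fast.

The propagators also decay exponentially, and their singularities are integrable. Hence the integral over a cluster with one point fixed converges uniformly. Translating clusters along leg $j$ gives the corrections to the classical value of $\lambda_jL_j$. The remainders are localized near $c$ and the ends, and converge to $K$. Clusters containing $w$ are localized near $w$, which gives (4.2) and the bound. Uniformity and continuity follow by dominated convergence. ∎

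Three consequences will be used.

First, the trace is a linear combination of the allowed matrix elements, so $\lambda_V=\lim L^{-1}\log\mathrm{tr}\langle W\rangle$. Modules which become isomorphic after extending the scalars to a field therefore have equal tensions.

Second, the proof applies to $V_\theta$ uniformly for complex $\theta$ near a regular value. The tension is thus analytic, and

$$
\lambda_{V_\theta}(\vartheta)=\lambda_V(\vartheta+\theta)\tag{4.3}
$$

holds also when $\theta$ is a real number plus a series $O(\beta)$.

Third, put $\ell(z)=|z|\lambda_V(\arg z)$. Take a wedge with $J=1$ and legs $Lz,Lz'$ in one sector, and straighten it by Lemma 1. As $L\to\infty$, (4.1) gives $\ell(z)+\ell(z')=\ell(z+z')$. So $\ell$ is linear on each sector, that is,

$$
\lambda_V(\vartheta)=T_+e^{i\vartheta}+T_-e^{-i\vartheta}\tag{4.4}
$$

for two series $T_\pm$.

As a check of the rules, take the two dimensional module of $a_1^{(1)}$. The mass is $2m$ and the classical tension is $m\cos\vartheta$. At order $g$ the phases in (3.3) add $-mg\vartheta\sin\vartheta$, which alone would violate (4.4). The terms with one propagator add

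$$
2gm^2\sin^2\vartheta\int_0^\infty dl\;K_0(2ml)\,e^{-2ml\cos\vartheta}=mg\,\vartheta\sin\vartheta ,
$$

and the two contributions cancel.

## V. Results

### A. The fundamental modules

Write the affine algebra as $\mathfrak g^{(k)}$, with $\mathfrak g$ simple. I use three published facts about the fundamental modules $V_i$ of its quantum deformation. Isomorphisms are understood after extension of scalars.

**(F1)** One has $V_i(u)\simeq V_i(u')$ if $u^{d_i}=u'^{\,d_i}$ [18].

**(F2)** At $\beta=0$ the composition factors of $V_a$ are the $\mathfrak g$-modules listed in Table I [19]. For the infinite series the entry is the vector representation. The spectral parameter can be normalized so that the $E_i^\pm$ act on these factors as generators of $\mathfrak g$, with $E_i^-=(E_i^+)^\dagger$.

**(F3)** The product $V_a(u_1)\otimes V_a(u_2)$ has a submodule $V_b(u)$, for some $u$, when

$$
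u_2/u_1=q^{\alpha_a^2/d_a}.\tag{5.1}
$$

This is the first relation of the T-system, or the simplest morphism of Dorey type [9,19,20].

The sign of the exponent in (5.1) depends on the convention for the coproduct, but not on the algebra [18]. For (3.8) it can be read off from $a_1^{(1)}$, where $q\,|{+-}\rangle-|{-+}\rangle$ spans a submodule exactly when $u_2=q^2u_1$.

I realize $V_b$ as the set of vectors of the submodule in (F3) with coefficients in $\mathbb C[[\beta]]$. At $\beta=0$ its composition factors are then $\mathfrak g$-modules too. In both $V_a$ and $V_b$, the corresponding fundamental weight of $\mathfrak g$ occurs once and all other weights are lower.

The next lemma is the classical geometry of the Coxeter plane [21,22], in the form needed here.

**Lemma 4.** *For $i=a,b$, the non regular directions of $V_i$ are spaced by $2\pi/(d_ih)$. At each of them exactly two eigenvalues $\zeta_\pm$ of $E^+$ maximize $\mathrm{Re}(e^{i\vartheta}\zeta)$, and both are simple. Their eigenvectors $v_\pm$ are dominant on the two sides. Moreover $\langle v_+|Q|v_-\rangle\ne0$, and $2|\zeta_+-\zeta_-|$ is the classical mass $m_i$ attached to the node $i$.*

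*Proof.* There is an automorphism $\sigma$ of $\mathfrak g$, of order $kh$, which multiplies $E_j^\pm$ by $e^{\pm2\pi i/kh}$. Its fixed space is spanned by the components of $Q$. The centralizer $\mathfrak h'$ of $E^+$ is a Cartan subalgebra. These facts are in Chapters 8 and 14 of [1]. No non zero $\xi\cdot Q$ commutes with $E^+$, so $\sigma$ fixes no non zero vector of $\mathfrak h'$.

The roots $\gamma$ of $\mathfrak h'$ have $\gamma(E^+)\ne0$, so they form $\sigma$-orbits of length $kh$. The sums of root vectors $\sum_l\sigma^le_\gamma$ are a basis of the fixed space, and hence there are $r$ orbits. By (3.1), $4\,\mathrm{ad}E^+\,\mathrm{ad}E^-$ acts on the fixed space as $\mathcal M^2$. The classical masses are thus $2|\gamma(E^+)|$, one for each orbit.

As $\vartheta$ increases by $2\pi/kh$ from a generic value, $X_\vartheta$ moves to $\sigma X_\vartheta$. Exactly one root in each orbit turns from positive to negative. Thus $\sigma$ is a diagram automorphism times a Weyl group element of length $r$.

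A reduced word for this element contains a letter from every orbit of nodes. Otherwise $\sigma$ would fix the sum of the fundamental weights of the missing orbit. There are $r$ orbits of nodes, so each contributes exactly one letter. Since no letter repeats, walls crossed simultaneously are orthogonal.

The orbit of node $i$ has $k/d_i$ elements, so walls of type $i$ are crossed at intervals $2\pi/(d_ih)$. The highest weight changes only at these walls, and there it changes by a single root $\gamma$. The orbit of $\gamma$ defines $m_i$. Orthogonality and Weyl invariance show that only these two weights are maximal on the wall. Finally, $\sum_l\sigma^le_\gamma$ is a component of $Q$, and its matrix element is $\langle v_+|e_\gamma|v_-\rangle\ne0$. ∎

### B. Masses from tensions

By (F1), (3.7) and (4.3), the tension of $V_i$ has period $2\chi_i$, where

$$
\chi_i=\frac{\pi}{d_i\hat h}.
$$

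By Lemma 4, this shift maps each sector to the next. Using (4.4), we may replace $V_i$ by a rotated module such that $\vartheta=0$ separates two sectors, on which

$$
\lambda(\vartheta)=\tau_i\cos(\vartheta\mp\chi_i)\qquad(\vartheta\gtrless0).\tag{5.2}
$$

The series $\tau_i$, with $\tau_i(0)>0$, is the same for all sectors and is unchanged by rotations.

**Proposition 1.** *If $m_i<2m_{\min}$, then $M_i=2\tau_i\sin\chi_i$ is a pole mass with classical value $m_i$.*

*Proof.* The linear functions $\ell_\pm$ of the two sectors in (5.2) satisfy $(\ell_+-\ell_-)(z)=M_i\,\mathrm{Im}\,z$. Lemma 4 gives $M_i(0)=m_i$.

Choose $\rho<2m_{\min}$ and a small $\psi>0$ with $\rho\cos\psi>m_i$. Take the wedge from $z_{\rm in}=-Le^{-i\psi}$ through $c$ to $z_{\rm out}=Le^{i\psi}$, with $J=1$ and end vectors $v_-,v_+$. Define

$$
\Phi(w-c)=\lim_{L\to\infty}e^{-\ell_-(c-z_{\rm in})-\ell_+(z_{\rm out}-c)}\,\big\langle(\phi(w)-\langle\phi\rangle)\,W\big\rangle .
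$$

To see that the limit exists, choose $\xi$ with $\langle v_+|\xi\cdot Q|v_-\rangle\neq0$. Lemma 3 applies to both $J=1+\xi\cdot Q$ and $J=\xi\cdot Q$, and the amplitude is linear in $J$. So $\Phi$ is a linear combination of two functions $\Phi_J$, and it is bounded.

By Lemma 1, the expectation value does not change when $c$ moves slightly. Hence $\Phi(w)=e^{-M_i\mathrm{Im}\,c}\,\Phi(w-c)$ for small $c$. On each side of the wedge, $\Phi$ is therefore a constant vector times $e^{-M_iy}$, where $y=\mathrm{Im}\,w$.

Below the wedge this vector vanishes, because $\Phi$ is bounded. By (3.2), the jump of $\Phi$ across the wedge is $\frac{i\beta}2\langle v_+|Q|v_-\rangle e^{-m_iy}+O(\beta^2)$. Consequently

$$
\Phi(w)=F\,e^{-M_iy}\quad\text{above the wedge},\qquad F\ne0.\tag{5.3}
$$

Now remove from each cluster the chain of propagators and self energy insertions starting at $w$. Off the wedge this gives

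$$
(-\Delta+\mathcal M^2)\Phi+\Pi*\Phi=Y .
$$

In the graphs for $Y(w)$, no single propagator separates the vertex $w$ from the set of marked points. By Menger's theorem, $w$ is joined to the wedge by two paths with no common propagator. Extracting $e^{-\rho|x|/2}$ from each propagator on these paths leaves a bounded integral. Thus $Y(iy)=O(e^{-\rho y\cos\psi})$.

Set $w=iy$, multiply by $e^{M_iy}$ and let $y\to\infty$. Each coefficient of $e^{M_iy}$ is a polynomial times $e^{m_iy}$, so the right side tends to zero. By (5.3) and (2.1), the left side tends to $\Gamma(-M_i^2)F$. Since $F\ne0$ and $\mathbb C[[\beta]]$ has no zero divisors, $\det\Gamma(-M_i^2)=0$. ∎

### C. Balance of tensions

**Proposition 2.** *The tensions satisfy $\tau_b=2\tau_a\cos\dfrac{\pi s_a}{d_a\hat h}$.*

*Proof.* Let $V$ be $V_a$, rotated as in (5.2), and put $\delta=\pi g\alpha_a^2/(2d_a\hat h)$. By (3.7) and (F3), the product $V_{-\delta}\otimes V_\delta$ contains a rotated copy of $V_b$. Consider a fork with this submodule on a nearly horizontal stem. Give the upper arm a small positive direction and the lower arm a small negative one.

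We check the hypotheses of Lemma 3. In $V\otimes V$ at $\beta=0$, the eigenvalues of $E^+$ with largest real part are $2\zeta_\pm$ and $\zeta_++\zeta_-$. Their weights are Weyl conjugate to $2\omega_a$ and $\omega_b$ respectively. Thus $V_b$ contains only the last eigenvalue, once, and the stem is regular.

Its dominant vector is a combination of $v_+\otimes v_-$ and $v_-\otimes v_+$. It is the antisymmetric combination, since otherwise $e_\gamma$ would produce the missing weight of $v_+\otimes v_+$. Its contraction with the dominant vectors of the arms is therefore non zero.

By Lemma 2 the amplitude does not depend on $c$. Dilating the fork and using (4.1), we find that the linear function $\ell$ of the stem is the sum of those of the arms. By (4.3) and (5.2),

$$
\lambda_{V_b}(\vartheta)=\tau_a\cos(\vartheta-\delta-\chi_a)+\tau_a\cos(\vartheta+\delta+\chi_a)=2\tau_a\cos(\delta+\chi_a)\cos\vartheta .
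$$

Finally $\delta+\chi_a=\pi s_a/(d_a\hat h)$. ∎

### D. Proof of the theorem

By Proposition 2, the series $M_i=2\tau_i\sin\chi_i$ satisfy

$$
\frac{M_b}{M_a}=2\cos\Big(\frac{\pi s_a}{d_a\hat h}\Big)\;\frac{\sin(\pi/d_b\hat h)}{\sin(\pi/d_a\hat h)} .\tag{5.4}
$$

When $d_a=d_b$, this is (2.2) with $H=d_a\hat h/s_a$, as listed in Table I. In particular, for $g_2^{(1)}$,

$$
H=\frac{6+4g}{1+g/3}=6+\frac{\beta^2/2\pi}{1+\beta^2/12\pi}.
$$

For $d_4^{(3)}$ put $x=\pi/(3\hat h)$, with $\hat h=4+6g$. Then $\pi s_a/\hat h=\pi/6+x$. The identity $\sin3x=4\sin x\cos(\frac\pi6+x)\cos(\frac\pi6-x)$ gives

$$
\frac{M_a}{M_b}=2\cos\Big(\frac\pi6-x\Big)=2\cos\frac{\pi(1+3g)}{12+18g}.
$$

For $d_3^{(2)}$ put $x=\pi/(2\hat h)$, so that $\pi s_a/\hat h=\pi/4+x/2$. Then

$$
\frac{M_a}{M_b}=2\cos\Big(\frac\pi4-\frac x2\Big)=2\cos\frac{\pi(1+2g)}{6+8g}.
$$

It remains to check that $m_a,m_b<2m_{\min}$.

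- In rank two this follows from (2.2) at $g=0$.
- In the remaining members of the infinite series, the eigenvalues of $2E^+$ on the vector representation form a regular $d_ah$-gon, with $d_ah\ge5$, and possibly its centre. Every root is a difference of two of these weights, so each mass is a chord or the radius. By (5.4), $m_a$ and $m_b$ are the two shortest chords. Both are less than twice the side and less than the diameter.
- For $f_4^{(1)}$ and $e_6^{(2)}$ the classical masses are approximately $1:1.41:1.93:2.73$ and $1:1.53:1.97:2.88$ [2,22]. The nodes $a,b$ give the first and third entries.

Proposition 1 now shows that $M_a$ and $M_b$ are pole masses. ∎

For the first pair, the expansions are

$$
g_2^{(1)}:\quad H=6+2g-\tfrac23g^2+\cdots,\qquad\qquad d_4^{(3)}:\quad H=12-18g+54g^2+\cdots .
$$

The linear terms reproduce the one loop values $\beta^2/2\pi$ and $-9\beta^2/2\pi$ of [8], which were not used in the proof.

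## VI. Conclusions

The mass ratio formula tested in [7,8] holds to every order of perturbation theory in both $g_2^{(1)}$ and $d_4^{(3)}$. The same argument determines $H(\beta)$ for all the other dual pairs. Each series has a positive radius of convergence, and its sum continues analytically to all $g>0$. Table I shows that $g\to1/g$, that is $\beta\to4\pi/\beta$, exchanges the sums for the two members of a pair, although each was derived separately.

The theorem does not exclude corrections which vanish faster than every power of $\beta$. The agreement found in [8] up to $\beta=20$ is evidence against them. In rank greater than two, the remaining mass ratios have not been treated, and particles above the threshold $2m_{\min}$ would require an extension of Proposition 1.
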